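\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\LX}{\mathcal L(X)}

\title[Ritt operators and Hardy--Sobolev calculus]
{Ritt operators, half-circles and the Hardy--Sobolev calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borichev, Gomilko and Tomilov showed that the Ritt operators are exactly the
operators with a bounded Hardy--Sobolev calculus on a Stolz domain. We give a
short proof of this theorem. The calculus comes from one integration by parts
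in the Cauchy integral, after the resolvent has been symmetrised about the
vertex of the domain. The argument covers every admissible Stolz parameter and
gives an optimal constant. We also include a brief derivation of the discrete
Beurling--Kato criteria.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A resolvent bound for an operator $T$ is usually turned into a bound for $f(T)$
by means of the Cauchy integral. For Ritt operators, which are defined by
\begin{equation}\label{eq:ritt}
  \sigma(T)\subset\overline\D,\qquad
  \sup_{|z|>1}|z-1|\,\|(z-T)^{-1}\|<\infty,
\end{equation}
this method meets an obstacle. The natural contour is the boundary
$\Gamma_\tau$ of a Stolz domain $S_\tau$. It passes through the point $1$,
where the majorant $|z-1|^{-1}$ just fails to be integrable. The resulting
logarithmic loss cannot be avoided if $f$ is measured in the supremum norm on
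the disc \cite{Vitse}.

Borichev, Gomilko and Tomilov \cite{BoGT} found a norm for which nothing is
lost. Let $\HS(S_\tau)$ be the algebra of functions whose derivative lies in
the Hardy--Smirnov class $E^1(S_\tau)$. By \cite[Theorem~4.11]{BoGT}, condition
\eqref{eq:ritt} is equivalent to the existence of a bounded
$\HS(S_\tau)$-calculus for some $\tau$, and any $\tau$ above the Stolz type of
$T$ will do. Their proof constructs a family of cuts joining $\mu^{-1}$ to
$\mu\in\Gamma_\tau$, estimates the associated branches of the logarithm, and
establishes a scalar reproducing formula. This formula is then carried over to
operators by a truncation at two scales. Beurling's inequality for integrals
over nested convex curves is used at several stages.

The purpose of this note is to prove the theorem without these steps. Write
$R(z)=(z-T)^{-1}$. The function $R(2-\lambda)$ is holomorphic in $S_\tau$, so
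it can be added to $R(\lambda)$ in the Cauchy integral at no cost. The sum has
a \emph{bounded} primitive on each half of $\Gamma_\tau$: up to sign, it is the
integral of $R$ from $\lambda$ to $2-\lambda$ over a half-circle centred at
$1$. Indeed, this half-circle has length $\pi|\lambda-1|$, and the resolvent is
$O(|\lambda-1|^{-1})$ on it. It remains to integrate by parts. We obtain the
following.

\begin{itemize}[leftmargin=2.2em]
\item[(i)] The theorem of \cite{BoGT} quoted above, in full
(Theorem~\ref{thm:main}).
\item[(ii)] The estimate
\[
  \|f(T)-f(a)I\|\le\frac{M}{2}\int_{\Gamma_\tau}|f'(\lambda)|\,|d\lambda|,
\]
where $a$ is the leftmost point of $\Gamma_\tau$ and $M$ is the supremum of
$|z-1|\,\|R(z)\|$ off $S_\tau\cup\{1\}$. The factor $1/2$ is optimal. The
corresponding constant in \cite{BoGT} contains an extra factor of order
$1+\log\frac{\tau+1}{\tau-1}$.
\item[(iii)] As a supplement, a short proof of the Beurling--Kato
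characterisations of Ritt operators from \cite{BoGT} (Theorem~\ref{thm:BK}).
\end{itemize}

Apart from the Riesz--Dunford calculus, the proof of (i) uses only textbook
properties of $E^1$. They are listed in Section~\ref{sec:HS}, and all of them
are also used in \cite{BoGT}. No result of \cite{BoGT} is assumed.

Several ideas below come from earlier work. The closest source is \cite{BoGT}.
There $f'$ is already integrated against a logarithmic kernel, which is bounded
by integrating the resolvent along circular arcs about $1$ and a radial
segment. The extension from polynomials by density, and the use of Cauchy
kernels for the converse, are taken from that paper too. The continuous-time
model is the calculus for sectorial operators of Batty, Gomilko and Tomilov
\cite{BaGT}, which satisfies the analogue of (ii) with the same constant; see
\cite[Section~2]{BaGT2}. It rests on the kernel
$\operatorname{arccot}z=\frac1{2i}\int_{-i}^{i}(z+\lambda)^{-1}d\lambda$,
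applied to a fractional power of the operator. That kernel likewise pairs a
point with its reflection in the vertex, and it suggested ours. The
contribution of this note is to use the reflection $\lambda\mapsto2-\lambda$
directly on the Stolz domain, where it shrinks each cut to a half-circle, and
to derive the operator formula from the Cauchy integral with no scalar theory
in between.

Section~\ref{sec:prelim} contains the definitions and the elementary geometry,
and Section~\ref{sec:HS} deals with polynomial approximation. The main theorem
is proved in Section~\ref{sec:calculus}. Section~\ref{sec:BK}, which is not
needed for that proof, treats the Beurling--Kato criteria.

\section{Preliminaries on Stolz domains and resolvents}\label{sec:prelim}

\subsection{Notation}
Let $X\ne\{0\}$ be a complex Banach space and let $T\in\LX$ be a bounded
operator, with spectrum $\sigma(T)$, resolvent set $\rho(T)$ and resolvent
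$R(z)=(z-T)^{-1}$. The open disc of radius $r$ about $z$ is $D(z,r)$, and
$\D=D(0,1)$, $\T=\partial\D$. For $\tau>1$ put
\[
  S_\tau=\{z\in\C:\ |1-z|<\tau(1-|z|)\},
\]
and let $\Gamma_\tau$ be the positively oriented boundary. The function
$|1-z|+\tau|z|$ is convex and $0\in S_\tau$. Hence $S_\tau$ is convex, its
closure is given by the non-strict inequality, and
$\overline{S_\delta}\subset S_\tau\cup\{1\}\subset\D\cup\{1\}$ for
$1<\delta<\tau$.

\subsection{Geometry}
Write $z=1-ue^{i\theta}$ with $u>0$. Squaring the inequality $|z|<1-u/\tau$, we
find that
\begin{equation}\label{eq:polar}
  z\in S_\tau\quad\Longleftrightarrow\quad
  u<r(\theta):=\frac{2\tau(\tau\cos\theta-1)}{\tau^2-1}.
\end{equation}
(The squaring is reversible because $r\le r(0)=2\tau/(\tau+1)<\tau$.) So
$\Gamma_\tau$ is the curve $1-r(\theta)e^{i\theta}$,
$|\theta|\le\psi:=\arccos(1/\tau)$. Its point farthest from $1$ is
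\[
  a=1-r(0)=\frac{1-\tau}{1+\tau},
\]
and $S_\tau\subset D(1,1-a)$. The upper half $\Gamma^+$ of $\Gamma_\tau$ runs
from $1$ to $a$, and the lower half $\Gamma^-$ runs from $a$ to $1$. For
$\lambda\in\Gamma^\pm\setminus\{1\}$ consider the half-circle
\[
  C_\pm(\lambda):\quad z=1+e^{\mp it}(\lambda-1),\qquad 0\le t\le\pi,
\]
which goes from $\lambda$ to $2-\lambda$; see Figure~\ref{fig}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=2.3]
\draw[gray,->] (-0.6,0)--(1.85,0);
\draw[thick,domain=-60:60,samples=120,variable=\t]
  plot ({1-4*(2*cos(\t)-1)*cos(\t)/3},{-4*(2*cos(\t)-1)*sin(\t)/3});
\draw[thick,dashed] (0.6095,0.3905) arc (135:-45:0.5523);
\fill (1,0) circle (0.5pt) node[below right] {$1$};
\fill (-0.3333,0) circle (0.5pt) node[below left] {$a$};
\fill (0.6095,0.3905) circle (0.5pt) node[below left] {$\lambda$};
\fill (1.3905,-0.3905) circle (0.5pt) node[below] {$2-\lambda$};
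\node at (-0.15,0.5) {$\Gamma^+$};
\node at (-0.15,-0.5) {$\Gamma^-$};
\node at (1.62,0.5) {$C_+(\lambda)$};
\end{tikzpicture}
\caption{The half-circle attached to a point of $\Gamma^+$.}\label{fig}
\end{figure}

\begin{lemma}\label{lem:geom}
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The half-circles $C_\pm(\lambda)$ do not meet $S_\tau\cup\{1\}$.
\item Let $s(\lambda)$ be the length of the part of $\Gamma^\pm$ between $1$
and $\lambda\in\Gamma^\pm$. There is $\kappa=\kappa(\tau)$ such that
$s(\lambda)\le\kappa|1-\lambda|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to treat $\lambda=1-r(\theta)e^{i\theta}\in\Gamma^-$,
where $0\le\theta<\psi<\pi/2$. The points of $C_-(\lambda)$ are
$1-r(\theta)e^{i(\theta+t)}$. Since $\theta\le\theta+t\le2\pi-\theta$, we have
$\cos(\theta+t)\le\cos\theta$. Thus $r(\theta+t)\le r(\theta)$, and (i) follows
from \eqref{eq:polar}. As $r'(\psi)\ne0$, the arc $\Gamma^-$ is smooth and
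regular up to its endpoint $1$. So the continuous function
$s(\lambda)/|1-\lambda|$ tends to $1$ as $\lambda\to1$, and is bounded.
\end{proof}

\subsection{Stolz type}
Following \cite{BoGT}, we say that $T$ has \emph{Stolz type} $\sigma>1$ if
$\sigma(T)\subset\overline{S_\sigma}$ and $(z-1)R(z)$ is bounded on
$\C\setminus\overline{S_\delta}$ for each $\delta>\sigma$. In that case, for
every $\tau>\sigma$,
\begin{equation}\label{eq:M}
  M_\tau:=\sup_{z\notin S_\tau\cup\{1\}}|z-1|\,\|R(z)\|<\infty.
\end{equation}
The next fact is well known \cite{Lyubich,NZ,GT}. We include its short proof.

\begin{lemma}\label{lem:type}
Every Ritt operator has Stolz type $\sigma$ for some $\sigma>1$.
\end{lemma}

\begin{proof}
Put $m(z)=1/\|R(z)\|$ on $\rho(T)$ and $m(z)=0$ on $\sigma(T)$. By the Neumann
series,
\begin{equation}\label{eq:lip}
  m(z)\ge m(\xi)-|z-\xi|,\qquad z,\xi\in\C.
\end{equation}
In particular $m$ is continuous. If $C$ is the supremum in \eqref{eq:ritt},
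then $Cm(\xi)\ge|1-\xi|$ for $|\xi|\ge1$. Given $z\in\D$, choose $\xi\in\T$
with $|z-\xi|=1-|z|$. Then \eqref{eq:lip} gives
\[
  Cm(z)\ge|1-z|-(C+1)(1-|z|).
\]
Take $\sigma=C+1$. The right-hand side is positive off $\overline{S_\sigma}$,
and it is at least $(1-\sigma/\delta)|1-z|$ off $S_\delta$.
\end{proof}

\section{The Hardy--Sobolev algebra}\label{sec:HS}

Let $\phi$ map $\D$ conformally onto $S_\tau$. The class $E^1(S_\tau)$ consists
of the holomorphic functions $g$ on $S_\tau$ with
$(g\circ\phi)\phi'\in H^1(\D)$. We need two classical facts from
\cite[Chapter~10]{Duren}.

\begin{itemize}[leftmargin=2.8em]
\item[(E1)] Each $g\in E^1(S_\tau)$ has integrable non-tangential boundary
values and is the Cauchy integral of them. The norm
$\|g\|_1=\int_{\Gamma_\tau}|g|\,|d\lambda|$ is complete.
\item[(E2)] Polynomials are dense in $E^1(S_\tau)$. This is
\cite[Theorem~10.6]{Duren}, since a bounded convex domain is a Smirnov domain.
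\end{itemize}
Define
\[
  \HS(S_\tau)=\{f\text{ holomorphic in }S_\tau:\ f'\in E^1(S_\tau)\},\qquad
  \|f\|_{\HS}=\sup_{S_\tau}|f|+\|f'\|_1 .
\]
This space contains all functions holomorphic near $\overline{S_\tau}$.

\begin{lemma}\label{lem:dense}
Every $f\in\HS(S_\tau)$ extends continuously to $\overline{S_\tau}$, and
$\HS(S_\tau)$ is a Banach algebra in which the polynomials are dense.
\end{lemma}

\begin{proof}
For a polynomial $p$ we have $|p-p(1)|\le\|p'\|_1$ on $\Gamma_\tau$, and so on
$\overline{S_\tau}$ by the maximum principle. Hence $|p-p(0)|\le2\|p'\|_1$ on
$\overline{S_\tau}$. By (E2) there are polynomials $p_n$ with $p_n(0)=f(0)$ and
$\|p_n'-f'\|_1\to0$. The last inequality, applied to $p_n-p_k$, shows that
$(p_n)$ converges uniformly on $\overline{S_\tau}$. The limit equals $f$ in
$S_\tau$, because $p_n'\to f'$ locally uniformly by (E1). This proves the
continuity of $f$ and the density. The product rule gives
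$\|fg\|_{\HS}\le\|f\|_{\HS}\|g\|_{\HS}$, and completeness follows from (E1).
\end{proof}

\begin{definition}
A \emph{bounded $\HS(S_\tau)$-calculus} for $T$ is a bounded unital algebra
homomorphism $\Phi\colon\HS(S_\tau)\to\LX$ with $\Phi(p)=p(T)$ for all
polynomials $p$.
\end{definition}

\section{The functional calculus}\label{sec:calculus}

\subsection{Integration by parts}
Let $T$ have Stolz type $\sigma$ and let $\tau>\sigma$. In view of
Lemma~\ref{lem:geom}(i), we can set
\[
  K_\pm(\lambda)=\int_{C_\pm(\lambda)}R(z)\,dz,
  \qquad\lambda\in\Gamma^\pm\setminus\{1\}.
\]
We write $K$ for the function equal to $K_\pm$ on $\Gamma^\pm\setminus\{1,a\}$.

\begin{proposition}\label{prop:key}
One has $\|K_\pm(\lambda)\|\le\pi M_\tau$. If $f$ is holomorphic near
$\overline{S_\tau}$, then the Riesz--Dunford operator $f(T)$ satisfies
\begin{equation}\label{eq:formula}
  f(T)=f(a)I+\frac1{2\pi i}\int_{\Gamma_\tau}f'(\lambda)K(\lambda)\,d\lambda.
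\end{equation}
\end{proposition}

\begin{proof}
The half-circle $C_\pm(\lambda)$ has length $\pi|\lambda-1|$, and
$\|R\|\le M_\tau/|\lambda-1|$ on it. This gives the bound.

On a thin simply connected neighbourhood of a given half-circle, $R$ has a
primitive $F$. Thus locally $K_\pm(\lambda)=F(2-\lambda)-F(\lambda)$, and
\begin{equation}\label{eq:der}
  K_\pm'(\lambda)=-R(\lambda)-R(2-\lambda).
\end{equation}
Moreover, $C_-(a)$ followed by the reverse of $C_+(a)$ is the positively
oriented boundary of the disc $D(1,1-a)$, which contains $\sigma(T)$. Therefore
\begin{equation}\label{eq:jump}
  K_-(a)-K_+(a)=2\pi iI.
\end{equation}

Formula \eqref{eq:formula} holds for constants, so we may assume that $f(1)=0$.
For small $\varepsilon>0$ put $D_\varepsilon=D(1,\varepsilon)$. Then
\[
  \int_{\partial(S_\tau\cup D_\varepsilon)}f(\lambda)R(\lambda)\,d\lambda
  =2\pi if(T),\qquad
  \int_{\partial(S_\tau\setminus\overline{D_\varepsilon})}
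  f(\lambda)R(2-\lambda)\,d\lambda=0.
\]
The first identity is the definition of $f(T)$. The second is Cauchy's theorem,
as $R(2-\lambda)$ is holomorphic for $\operatorname{Re}\lambda<1$. By
\eqref{eq:M} and $f(1)=0$, each integrand is bounded on its contour, uniformly
in $\varepsilon$. Each contour differs from $\Gamma_\tau$ by arcs of total
length $O(\varepsilon)$. Let $\varepsilon\to0$, add the two identities and use
\eqref{eq:der} to get
\[
  2\pi if(T)
  =-\int_{\Gamma^+}fK_+'\,d\lambda-\int_{\Gamma^-}fK_-'\,d\lambda .
\]
Now integrate by parts. There is no boundary term at $1$, because $K_\pm$ is
bounded and $f(1)=0$. Hence
\[
  2\pi if(T)=f(a)\bigl(K_-(a)-K_+(a)\bigr)+\int_{\Gamma_\tau}f'K\,d\lambda,
\]
and \eqref{eq:jump} completes the proof.
\end{proof}

\subsection{The characterisation of Ritt operators}

\begin{theorem}\label{thm:main}
An operator $T\in\LX$ is Ritt if and only if it has a bounded
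$\HS(S_\tau)$-calculus for some $\tau>1$.

If $T$ has Stolz type $\sigma$, then such a calculus $\Phi$ exists and is
unique for every $\tau>\sigma$. It agrees with the Riesz--Dunford calculus on
functions holomorphic near $\overline{S_\tau}$, and
\begin{equation}\label{eq:bound}
  \|\Phi(f)-f(a)I\|\le\frac{M_\tau}{2}\,\|f'\|_1,\qquad f\in\HS(S_\tau).
\end{equation}
\end{theorem}

\begin{proof}
Let $T$ have Stolz type $\sigma$ and let $\tau>\sigma$. For $f\in\HS(S_\tau)$,
define $\Phi(f)$ as the right-hand side of \eqref{eq:formula}. By
Proposition~\ref{prop:key}, the linear map $\Phi$ satisfies \eqref{eq:bound},
and $\Phi(f)=f(T)$ whenever $f$ is holomorphic near $\overline{S_\tau}$. In
particular, $\Phi$ is bounded, and it is multiplicative on polynomials. By
Lemma~\ref{lem:dense} it is multiplicative on $\HS(S_\tau)$, and it is the only
bounded extension of $p\mapsto p(T)$. By Lemma~\ref{lem:type}, this applies to
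every Ritt operator.

Conversely, let $\Phi$ be a bounded $\HS(S_\tau)$-calculus for $T$, and let
$|z|>1$. The function $k_z(\lambda)=(z-\lambda)^{-1}$ is the inverse of
$z-\lambda$ in $\HS(S_\tau)$. So $z\in\rho(T)$ and $R(z)=\Phi(k_z)$. For
$\lambda\in\overline{S_\tau}$ we have
$|1-\lambda|\le\tau(1-|\lambda|)\le\tau|z-\lambda|$, whence
\[
  |1-z|+|1-\lambda|\le c\,|z-\lambda|,\qquad c=2\tau+1.
\]
Parametrising $\Gamma^\pm$ by arc length and using Lemma~\ref{lem:geom}(ii), we
obtain
\[
  \|k_z\|_{\HS}
  \le\frac{c}{|1-z|}+2c^2\int_0^\infty\frac{ds}{(|1-z|+s/\kappa)^2}
  =\frac{c+2\kappa c^2}{|1-z|}.
\]
Thus $|z-1|\,\|R(z)\|\le(c+2\kappa c^2)\|\Phi\|$, and $T$ is Ritt.
\end{proof}

\begin{remark}
For no $\tau$ can the factor $1/2$ in \eqref{eq:bound} be lowered. Take $T=I$,
so that $M_\tau=1$ and $\Phi(f)=f(1)I$. Let $f$ map $S_\tau$ conformally onto
the rectangle $(-1,1)\times(-\varepsilon,\varepsilon)$, with $f(1)=1$ and
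$f(a)=-1$. Then $f\in\HS(S_\tau)$ and $\|f'\|_1$ is the perimeter
$4+4\varepsilon$, see \cite[Chapter~3]{Duren}. The left-hand side of
\eqref{eq:bound} equals $2$.
\end{remark}

\section{The Beurling--Kato criteria}\label{sec:BK}

We close with the discrete versions, due to \cite[Corollaries~7.8
and~7.19]{BoGT}, of the semigroup theorems of Kato \cite{Kato} and Beurling
\cite{Beurling}. Let $w(z)=\sum_{k\ge0}c_kz^k$ with $\sum|c_k|<\infty$. For a
power bounded operator $T$, put
\[
  \gamma(w,T)=\lim_{N\to\infty}\Bigl(\sup_{n\ge1}\|w(T^n)^N\|\Bigr)^{1/N},
  \qquad \|w\|_\infty=\max_\T|w|.
\]
The direct sum of powers, the bound for $\int n|\lambda|^{n-1}|d\lambda|$ and
the choice of the exponent $n$ in the proof below all come from \cite{BoGT}.
The final passage from $\T$ to its exterior follows Badea
\cite[proof of Proposition~2.3]{Badea}. Reading $\gamma(w,T)$ as a spectral
radius removes the need for divided differences, and with it the assumption
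$\sum k|c_k|<\infty$ made in \cite{BoGT}.

\begin{theorem}\label{thm:BK}
Let $T$ be power bounded with $\sigma(T)\cap\T\subset\{1\}$. The following are
equivalent:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item $T$ is Ritt;
\item $\sup_{n\ge1}\|(\zeta-T^n)^{-1}\|<\infty$ for every
$\zeta\in\T\setminus\{1\}$;
\item $\sup_{n\ge1}\|(\zeta-T^n)^{-1}\|<\infty$ for some
$\zeta\in\T\setminus\{1\}$.
\end{enumerate}
They are implied by $\gamma(w,T)<\|w\|_\infty$, and they imply this inequality
if $|w(1)|<\|w\|_\infty$.
\end{theorem}

\begin{proof}
Let $U=\bigoplus_{n\ge1}T^n$ act on $\ell^\infty(X)$. Then $\zeta\in\rho(U)$
exactly when the inverses $(\zeta-T^n)^{-1}$ exist and are uniformly bounded.
Also, $\gamma(w,T)$ is the spectral radius of $w(U)$. Every character $\chi$ of
a maximal commutative algebra containing $U$ satisfies
$\chi(w(U))=w(\chi(U))$, so
\begin{equation}\label{eq:gamma}
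  \gamma(w,T)=\max_{\sigma(U)}|w|.
\end{equation}
If $\gamma(w,T)<\|w\|_\infty$, then $\sigma(U)$ misses an arc of $\T$, and (c)
holds.

Assume (a), and take $\tau$ above a Stolz type of $T$. We claim that
$\sigma(U)\subset\overline{S_\tau}$. Since
$|1-\lambda^n|\le|1-\lambda|\sum_{k<n}|\lambda|^k$, the map
$\lambda\mapsto\lambda^n$ sends $\overline{S_\tau}$ into itself. On
$\Gamma_\tau$ we have
$|\lambda|=1-|1-\lambda|/\tau\le e^{-s(\lambda)/(\kappa\tau)}$, so that
$\int_{\Gamma_\tau}n|\lambda|^{n-1}|d\lambda|\le4\kappa\tau$ for $n\ge2$. For
fixed $\zeta\notin\overline{S_\tau}$, the functions $(\zeta-\lambda^n)^{-1}$,
$n\ge1$, are therefore bounded in $\HS(S_\tau)$. Theorem~\ref{thm:main} now
proves the claim, and with it (b). If $|w(1)|<\|w\|_\infty$, then
$|w|<\|w\|_\infty$ on $\D\cup\{1\}$ by the maximum principle, and
\eqref{eq:gamma} gives $\gamma(w,T)<\|w\|_\infty$.

It remains to deduce (a) from (c). Let $P=\sup_{n\ge0}\|T^n\|$. As $\rho(U)$ is
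open, there are $B>0$ and $0<\varepsilon<|1-\zeta|$ such that
$\|(\eta-T^n)^{-1}\|\le B$ for all $n\ge1$ and $|\eta-\zeta|\le\varepsilon$. If
$\xi=e^{i\theta}$ with $0<|\theta|\le\varepsilon$, then some $n\ge1$ satisfies
$n|\theta|\le2\pi$ and $|\xi^n-\zeta|\le\varepsilon$. The identity
\[
  R(\xi)=(\xi^n-T^n)^{-1}\sum_{k=0}^{n-1}\xi^{n-1-k}T^k
\]
gives $|1-\xi|\,\|R(\xi)\|\le2\pi BP$. The rest of $\T\setminus\{1\}$ lies in a
compact subset of $\rho(T)$. Hence there is $C$ with $|1-\xi|\le Cm(\xi)$ for
all $\xi\in\T$, where $m$ is as in \eqref{eq:lip}. Finally let $|z|>1$ and
$\xi=z/|z|$. The Neumann series gives $|z-\xi|=|z|-1\le Pm(z)$. So
$m(\xi)\le(1+P)m(z)$ by \eqref{eq:lip}, and
\[
  |1-z|\le|1-\xi|+|z-\xi|\le\bigl(C(1+P)+P\bigr)m(z).
\]
This is the Ritt condition.
\end{proof}

\end{document}
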